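\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sX}{\mathscr X}
\newcommand{\CO}{\mathcal{CO}}

\title{On the mirror embedding for toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai and Haney attach to a Calabi--Yau degeneration the ring $R_\phi$ formed by the Floer cohomology of the powers of its monodromy. For certain real toric degenerations they embed the perfect complexes on $\Proj R_\phi$ into the Fukaya category of a fiber. We give a simpler proof. The monodromy has commuting representatives, each the identity on an open set, such that these open sets cover the Lagrangian section. This forces a Koszul complex to vanish in the Fukaya category, and the embedding follows formally. The proof uses no logarithmic moduli spaces and no classification of $A_\infty$-structures, and it computes no higher product. Their hypotheses on commutativity and on resolutions are not needed.
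\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry \cite{Kon} asks for a variety whose derived category is the Fukaya category of a given Calabi--Yau manifold. When the manifold is a fiber $X_t$ of a maximally unipotent degeneration, Gross and Siebert build a candidate from the degeneration itself \cite{GS3,GS4}. Perutz and Siebert proposed (see \cite[\S1]{BH}) that its homogeneous coordinate ring is
\[
R_\phi=\bigoplus_{d\ge0}HF^0(X_t,\phi^d),
\]
where $\phi$ is the symplectic monodromy. The mirror functor should then send $\mathcal O(d)$ to $\phi^d(L)$ for a suitable Lagrangian $L$. Bai and Haney constructed such a functor, and the purpose of this paper is to simplify the proof of their main theorem \cite[Theorem 1.2]{BH}. Below, $R_\phi$ is an algebra over $\Bbbk[\![T]\!]$ and $\Lambda$ is the Novikov field over $\Bbbk$.

\begin{theorem}\label{main}
Let $\mathcal X\to\mathbb D$ be a polarized toric degeneration of strict Calabi--Yau manifolds, with strongly semi-simple singularities and positive real gluing data. Then $R_\phi$ is commutative and finitely generated, and there is a cohomologically fully faithful $A_\infty$-functor
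\[
\Perf(\Proj R_\phi)\otimes_{\Bbbk[\![T]\!]}\Lambda\longrightarrow\Perf\Fuk(X_t).
\]
\end{theorem}

Bai and Haney also assume that $\mathcal X$ has a special resolution \cite[Assumption 8.1]{BH}, which we do not use. We also reprove their embedding theorem for general degenerations with a tropical Lagrangian section \cite[Theorem 2.6]{BH}, without assuming that $R_\phi$ is commutative.

\begin{remark}
The conventions are those of \cite{BH}. The monodromy is taken after the base change required by semistable reduction. The characteristic of $\Bbbk$ is such that the intersection complex $B$ is a $\Bbbk$-homology sphere, which always allows characteristic zero. The positive real locus is taken to be spin, as it tacitly is in \cite{BH}, so that it is an object of the Fukaya category. This is automatic if $\dim B\le3$ or $H^2(B;\Z/2)=0$.

We take as known the analytic foundations of Floer theory, in the form recalled in \S\ref{sec:floer}. No lemma of \cite{BH} is invoked.
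\end{remark}

The next section states the Floer-theoretic results and deduces the embedding from them.

\section{Construction of the functor}\label{sec:functor}

\subsection{Semistable models}\label{sec:models}
Let $p\colon\sX\to\mathbb D$ be a projective family with smooth total space. We assume that the fibers $X_t$, $t\neq0$, are simply connected Calabi--Yau $n$-folds, and that the central fiber $D=\bigcup_{i\in S}D_i$ is reduced with simple normal crossings. Fix a K\"ahler form in an integral class. The disk will be shrunk without comment.

Gradings come from a meromorphic $(n+1)$-form $\Theta$ with
\[
\dv\Theta+D=\sum a_iD_i,\qquad \min a_i=0.
\]
The components with $a_i=0$ are called \emph{good}, and we number them $1,\dots,m$. As in \cite{BH}, we require the intersections $D_I=\bigcap_{i\in I}D_i$ of good components to be connected or empty. A vector $v\in\Z^S_{\ge0}$ is \emph{good} if its support $I$ consists of good components and $D_I\neq\emptyset$. Let $N_d$ be the number of good vectors with $\sum v_i=d$.

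\subsection{The ring and the section}
Write $R_d$ for the part of $R_\phi$ of weight $d$.

\begin{theorem}\label{ring}
For every field $\Bbbk$, the ring $R_\phi$ is commutative and generated by $R_1$. The $\Bbbk[\![T]\!]$-module $R_d$ is free of rank $N_d$.
\end{theorem}

\begin{theorem}\label{embed}
Let $L\subset X_t$ be a tropical section (Definition \ref{trop}) which is a spin $\Bbbk$-homology sphere. Define $\Fuk(X_t)$ using divisors adapted to $L$ (\S\ref{sec:open}). Then there is a cohomologically fully faithful functor
\[
\Perf(\Proj R_\phi)\otimes\Lambda\to\Perf\Fuk(X_t),\qquad \mathcal O(j)\mapsto L_j=\phi^j(L).
\]
\end{theorem}

Two geometric facts enter the proof.

\begin{proposition}\label{co}
For $i<j$, the twisted closed-open map
\[
\CO\colon HF^0(\phi^{j-i};\Lambda)\to HF^*(L_i,L_j)
\]
is an isomorphism. In particular, the target is concentrated in degree zero.
\end{proposition}

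\begin{proposition}\label{koszul}
There are $\theta_1,\dots,\theta_m\in HF^0(\phi;\Lambda)$ such that, for every $j$, their Koszul complex
\begin{equation}\label{eq:koszul}
L_j\to L_{j+1}^{\oplus m}\to L_{j+2}^{\oplus\binom m2}\to\dots\to L_{j+m}
\end{equation}
has zero convolution in $\Perf\Fuk(X_t)$.
\end{proposition}

There are no morphisms of negative degree from a term of \eqref{eq:koszul} to a later one. The convolution therefore exists and is unique up to isomorphism \cite[Lemma 1.5]{Orl1}.

\subsection{Localization}

\begin{proof}[Proof of Theorem \ref{embed}]
Put $A=R_\phi\otimes\Lambda$. Consider the directed $A_\infty$-category on the $L_j$, which keeps the morphisms from $L_i$ to $L_j$ for $i<j$ and otherwise only the multiples of the identities. By Proposition \ref{co} its cohomology lies in degree zero, so it is formal. Since $\CO$ is multiplicative, that cohomology is the category of the free graded modules $A(j)$. We obtain an exact functor
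\[
\Phi\colon\mathcal P\to\Perf\Fuk(X_t),\qquad A(j)\mapsto L_j,
\]
where $\mathcal P$ is the dg category of perfect graded $A$-modules.

Let $\mathcal K\subset\mathcal P$ be the thick subcategory generated by the twists of the Koszul complex of the $\theta_i$. Proposition \ref{koszul} says that $\Phi(\mathcal K)=0$. Applying $\Hom^*(L_l,-)$ to \eqref{eq:koszul} for $l<j$ shows that the Koszul complex of $A$ is exact in all large weights. Consequently
\begin{equation}\label{eq:torsion}
\Hom^*(A(l),C)=0\qquad\text{for } C\in\mathcal K\text{ and } l\ll0,
\end{equation}
and the sheafification functor $\mathcal P\to\Perf(\Proj A)$ also kills $\mathcal K$.

Let $\Psi$ be either $\Phi$ or sheafification. It is bijective on $\Hom^*(A(l),A(j))$ for $l\ll j$, by Proposition \ref{co} in one case and Serre's theorems in the other. We claim that $\Psi$ is fully faithful on the quotient $\mathcal P/\mathcal K$.

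Removing the last term of the Koszul complex gives a morphism $M\to A$ with cone in $\mathcal K$, where $M$ is built from $A(-m),\dots,A(-1)$. Thus $M_k=M^{\otimes k}(i)\to A(i)$ has cone in $\mathcal K$, and $M_k$ is built from modules $A(l)$ with $l\le i-k$. By \eqref{eq:torsion}, this morphism factors, for large $k$, through any given morphism to $A(i)$ with cone in $\mathcal K$. Hence
\[
\Hom^*_{\mathcal P/\mathcal K}(A(i),A(j))=\varinjlim_k\Hom^*_{\mathcal P}(M_k,A(j)).
\]
For large $k$, the functor $\Psi$ maps the $k$th term isomorphically to
\[
\Hom^*(\Psi M_k,\Psi A(j))=\Hom^*(\Psi A(i),\Psi A(j)).
\]
This proves the claim.

The sheaves $\mathcal O(j)$ split-generate $\Perf(\Proj A)$ \cite[Theorem 4]{Orl2}. That category is therefore the split-closure of the dg quotient $\mathcal P/\mathcal K$, and $\Phi$ embeds it in $\Perf\Fuk(X_t)$. Finally, $\Perf(\Proj R_\phi)\otimes\Lambda\to\Perf(\Proj A)$ is fully faithful by flat base change.
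\end{proof}

\subsection{Comparison with other approaches}
Bai and Haney identify $R_\phi/T$ with a Stanley--Reisner ring, using log stable maps, a log PSS map and a one-sided inverse to it. They prove that the mirror central fiber is Cohen--Macaulay with trivial dualizing sheaf. They then apply Polishchuk's classification of $A_\infty$-structures \cite{Pol}, and extract the required nonzero product $\mathfrak m_{n+2}$ from toric mirror symmetry \cite{Abo}. None of these steps occurs here. The only curves that we count explicitly are constant ones and one small disk normal to each good component.

The ring, the notion of tropical section and Proposition \ref{co} come from \cite{BH}, as does the finite generation in Theorem \ref{ring}. The other ingredients have the following antecedents.
\begin{itemize}
\item The quotient argument above is a case of Thomason--Trobaugh localization \cite{TT}.
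\item The cancellation in Proposition \ref{koszul} is modeled on Varolgunes's proof of the Mayer--Vietoris property \cite{Var}. See \cite{AGV} for descent of Fukaya categories, and \cite{Gro} for a construction of mirrors from Floer theory with supports.
\item Producing Floer cocycles from planes, and the remaining classes from their products, follows Ganatra and Pomerleano \cite{GP,Pom}. We avoid log compactifications by keeping only the bad components holomorphic.
\item Classes of coprime weights commute by work of Krutowski \cite{Kru}. We prove the case of weight one, which is all we need, and claim no priority for commutativity.
\item Lemma \ref{reg} is a real version of constructions in \cite{Cle,MTZ}. The fixed domains in Lemma \ref{model} are McLean's codimension zero families \cite{McL}.
\end{itemize}
Like \cite{BH}, we do not prove that the functor is essentially surjective.

\subsection{Organization}
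Section \ref{sec:circle} describes the monodromy by circle actions, and \S\ref{sec:floer} recalls the Floer operations. Theorem \ref{ring} is proved in \S\ref{sec:ring}, and Propositions \ref{co} and \ref{koszul} in \S\ref{sec:sections}. Sections \ref{sec:toric} and \ref{sec:end} treat toric degenerations.

\part{Floer theory}

\section{Circle actions near the central fiber}\label{sec:circle}

\subsection{Regularizations}

\begin{lemma}\label{reg}
Let $V\supset D$ be a simple normal crossings divisor in $\sX$. Near $D$, one can add an exact form to the K\"ahler form so that the sum $\Omega$ tames the complex structure $J$ and the following hold.
\begin{enumerate}
\item Each component $V_i$ is the fixed locus of a Hamiltonian circle action, defined near $V_i$, which rotates the normal bundle once. These actions commute and preserve every component.
\item The function $p$ has weight one for the $i$th action if $V_i\subset D$, and weight zero otherwise.
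\item The resulting Moser isotopies of the smooth fibers are as $C^0$-small as we wish.
\end{enumerate}
Suppose that $\iota$ is an antiholomorphic, antisymplectic involution with $p\circ\iota=\bar p$, which maps each $V_i$ to itself or to a disjoint component. Then we can arrange that $\iota^*\Omega=-\Omega$ and that $\iota$ reverses the circle actions.
\end{lemma}

\begin{proof}
We treat the components, or conjugate pairs of components, one at a time. Let $\rho_j$ be the moment map, vanishing on $V_j$, of an action already constructed. Call an object \emph{invariant} if it is compatible with $\iota$ and is preserved near each such $V_j$ by the $j$th circle. An object $s$ subject to convex, symmetric conditions can be made invariant. For each $j$ in turn, replace it by $(1-\chi(\rho_j))s+\chi(\rho_j)\bar s$, where $\bar s$ is its average and $\chi$ is a cutoff. Then average over $\iota$.

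Take holomorphic charts in which the components are coordinate hyperplanes and $p$ is the product of the coordinates defining $D$. Patch the real Euler fields of the coordinates defining $V_i$, and make the result $\zeta$ invariant. Then $\zeta$ is tangent to every component, $\zeta p$ is $p$ or $0$ as in (2), and $\zeta h-h$ vanishes to second order on $V_i$ whenever $h|_{V_i}=0$. The last property implies that $\zeta$ is the Euler field of a unique germ of tubular neighborhood \cite{BLM}, which is therefore invariant. In this neighborhood the other components are unions of fibers, and $p$ is fiberwise complex linear or constant.

Choose an invariant Hermitian structure on the oriented normal bundle, with norm $|w|$ and connection form $\alpha$. For $V_i\subset D$ we use the given complex structure, which is invariant because $dp$ determines it on a dense set. Rotation of the fibers is the new action. It preserves
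\[
\Omega'=\mathrm{pr}^*(\Omega|_{V_i})+C\,d(|w|^2\alpha),
\]
and for large $C$ this form tames $J$ near $V_i$.

The radial homotopy gives an invariant $\gamma$ with $\Omega'-\Omega=d\gamma$ and $|\gamma|=O(|w|)$. Choose a cutoff $\chi(|w|)$, equal to $1$ near $0$, with small support and with $|w|\,|\chi'|$ small. Then
\[
\Omega+d(\chi\gamma)=(1-\chi)\Omega+\chi\Omega'+d\chi\wedge\gamma
\]
tames $J$, and we take it as the new form. Since $\chi\gamma$ is arbitrarily small, (3) holds.
\end{proof}

Part 1 uses the Poisson commuting moment maps $\rho_i$ of the $D_i$, the equivariance of $p$, and the fact that its fibers are symplectic. It therefore also applies to the regularizations used in \cite{BH}, which come from \cite{MTZ,McL}.

\subsection{The fiber and its monodromy}
Fix a small $r>0$, and set $\rho_i=4r$ outside the tube $\{\rho_i<4r\}$. On $U=\{0<\min\rho_i<2r\}$ put $\vartheta=\arg(p)/2\pi$, and define $\xi$ by $\Omega(\xi,\cdot)=d\vartheta$. Since $p$ has weight one, $\xi\rho_i=1$ in the $i$th tube. The $\xi$-lines in $\{\vartheta=0\}$ are its characteristics, so they form a closed symplectic manifold $X$. For small $t>0$ the symplectic hypersurface $X_t$ is a cross-section, and we identify it with $X$.

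The functions $\mu_i=\min(\rho_i-\min_j\rho_j,\,r)$ descend to $X$. Put $I(\mu)=\{i:\mu_i<r\}$. We get a map
\[
\mu\colon X\to\Delta=\{\mu\in[0,r]^S:\ \min\mu_i=0,\ D_{I(\mu)}\neq\emptyset\}.
\]
The target is a cubical subdivision of the dual complex of $D$. The part $\Delta^g$ on which $I(\mu)$ is good is the essential skeleton. Near $x\in X$, the differences $\rho_i-\rho_j$ with $i,j\in I(\mu(x))$ generate a free action of a torus $\mathbb T_x$.

We use collars in the following form. Let $y_i$ be boundary defining functions on a manifold with corners whose boundary is compact. For small $c_i>0$, the set
\begin{equation}\label{eq:collar}
\{y_i=c_i\ (i\in I),\quad y_j\ge c_j\ (j\notin I)\}
\end{equation}
is homeomorphic to the face $\{y_i=0\ (i\in I)\}$. Apply this with $y_i=\sqrt{\rho_i}$ to the closure of $\{\vartheta=0\}$ in the real oriented blowup of $\sX$ along $D$. Its open faces are torus bundles over the open strata of $D$. So the fiber of $\mu$ over a point is nonempty, and it is connected whenever $D_{I(\mu)}$ is.

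Call $H\colon U\to\R$ \emph{admissible of weight $d$} if near each point it is a smooth function of the $\rho_i$ with $i\in I(\mu)$, and if $\partial_iH\le0$ and $\sum\partial_iH=-d$. Its flow commutes with that of $\xi$ and changes $\vartheta$ at the rate $-d$. The time-one map therefore descends to a graded symplectomorphism $\psi_H$ of $X$. This map preserves each orbit $\mathbb T_x\cdot x$, and
\[
\psi_{H+H'}=\psi_H\psi_{H'}.
\]
Two functions with $\xi H=\xi H'=-d$ differ by a function on the space of $\xi$-lines, so their time-one maps are Hamiltonian isotopic. The clockwise monodromy $\phi$ comes from the function with $\xi H=-1$ that has $\{|p|=t\}$ as a level set. Hence $\psi_H$ represents $\phi^d$. From now on we take $\phi$ itself to be of the form $\psi_H$.

A point is fixed by $\psi_H$ exactly when $v=-\nabla H$ is integral there. Near such a point, $\psi_H$ is the time-one map of the function
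\[
G_v=H+\langle v,\rho\rangle
\]
on $X$. The $i$th circle acts on $\Theta$ with winding number $a_i$, so the grading of $\psi_H$ is that of the flow of $G_v$ shifted up by $2\langle a,v\rangle$, as in \cite{GP,McL}.

\begin{definition}\label{trop}
A closed Lagrangian $L\subset X$ is a \emph{tropical section} if:
\begin{enumerate}
\item for every $x\in L$, the orbit $\mathbb T_x\cdot x$ meets $L$ only at $x$, and their tangent spaces meet only in $0$;
\item $\mu(L)=\Delta^g$, and the fibers of $\mu|_L$ are contractible.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.17]{BH} with moment maps in place of logarithms. Contractibility makes explicit what is drawn from that definition before \cite[Lemma 2.21]{BH}, namely that the pieces of $L$ over the strata are disks. If $L$ is a tropical section, so is $\psi_HL$. By (1),
\begin{equation}\label{eq:meet}
L\cap\psi_HL=L\cap\operatorname{Fix}\psi_H.
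\end{equation}

\subsection{Models and perturbations}

\begin{lemma}\label{degree}
Let $H$ be admissible, and let $\psi'$ be a sufficiently $C^1$-small generic perturbation of $\psi_H$. Then $\psi'$ has no fixed point of negative degree. If $L$ is a tropical section, then $L\cap\psi'L$ has no point of negative degree.
\end{lemma}

\begin{proof}
By compactness and \eqref{eq:meet}, it suffices to work near one fixed point of $\psi_H$. In action-angle coordinates, the linearized flow of $G_v$ is a shear $(y,\varphi)\mapsto(y,\varphi+sQy)$. Rescaling the coordinates symplectically makes this shear arbitrarily small. The degree of a nearby nondegenerate generator is therefore $2\langle a,v\rangle\ge0$ plus a Morse index.
\end{proof}

\begin{lemma}\label{model}
Given $d\ge1$, a small vector $c\in\R^S$ and $\delta>0$, there is an admissible $H$ within $\delta$ of $d\max_i(c_i-\rho_i)$ with the following properties.
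\begin{enumerate}
\item The fixed locus of $\psi_H$ is a disjoint union of compact domains $F_v$ with smooth boundary. On $F_v$ the function $G_v$ is a constant $\alpha_v$ within $\delta$ of $\langle c,v\rangle$, and it increases as one leaves $F_v$.
\item For good $v$ of weight $d$, the domain $F_v$ is nonempty and connected. It meets a tropical section in a domain with the cohomology of a point.
\item If $d=1$, the interior of $F_{e_i}$ contains every point at which $c_i-\rho_i>c_j-\rho_j+\delta$ for all $j\ne i$.
\end{enumerate}
\end{lemma}

We call such an $H$ a \emph{model} for $(d,c)$.

\begin{proof}
Let $H^0$ be the convolution of $d\max(c_i-\rho_i)$ with a product of narrow even bump functions. It is convex and admissible. So $Z_v=\{-\nabla H^0=v\}$ is the minimum set of $G^0_v=H^0+\langle v,\rho\rangle$, and the minimum value is close to $\langle c,v\rangle$. Since the torus acts freely, $G^0_v$ has no other critical points near $Z_v$. By Definition \ref{trop}(1), neither does $G^0_v|_L$.

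Let $v$ be good with support $I$, and write $Z_v=\mu^{-1}(C_v)$. On $C_v$ the variables $\rho_j$ with $j\notin I$ do not contribute to $H^0$, and increasing them changes nothing. This retracts both $C_v$ and $C_v\cap\Delta^g$ onto the minimum set of a proper convex function on $\R^I/\R(1,\dots,1)$. Both sets are therefore contractible. By the Vietoris--Begle theorem, $L\cap Z_v$ has the \v Cech cohomology of a point.

Using collars, we can increase the same variables in $X$. This joins every point of $Z_v$ to the preimage of the convex set, which is connected because $D_I$ is. So $Z_v$ is connected. The small sublevel sets of $G_v^0$ around $Z_v$ are deformation retracts of one another and intersect in $Z_v$. They are thus connected too, and by the same reasoning their intersections with $L$ are acyclic.

Finally, replace $G^0_v$ near $Z_v$ by $\chi(G^0_v)$. Here $\chi$ is constant up to a level slightly above the minimum, has $0<\chi'\le1$ beyond that level, and soon becomes the identity. The new gradient lies on the segment from $\nabla H^0$ to $-v$. So the new Hamiltonian is admissible, and its fixed set $F_v$ is a small sublevel set. Property (3) already holds for $H^0$.
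\end{proof}

A \emph{standard perturbation} of a model replaces $G_v$ by $G_v+\epsilon f$ for small $\epsilon>0$. Here $f\ge0$ is supported near the $F_v$ and is Morse on them. Near $\partial F_v$ and outside $F_v$ it is a function of $G^0_v$, increasing across $\partial F_v$. For good $v$ it has exactly one local minimum $x_v$ in $F_v$, with $f(x_v)=0$. Since $F_v$ is connected, $x_v$ can be placed at any interior point.

The fixed points of a standard perturbation are the critical points of $f$ in the $F_v$. Their degrees are $2\langle a,v\rangle$ plus the Morse index. Exactly $N_d$ of them have degree zero, namely the $x_v$.

\section{Review of the Floer operations}\label{sec:floer}

\subsection{Fixed point Floer cohomology}
A nondegenerate graded symplectomorphism $\psi$ of $X$ has a Floer complex $CF^*(\psi)$ over $\Lambda$, with the fixed points as a basis \cite{HS,Sei1}. Our convention is that minima of small Hamiltonians have degree zero. Differentials, continuation maps and products count sections of symplectic fibrations with weight $T^{\mathrm{energy}}$. The \emph{valuation} of a cochain is the least valuation of its coefficients. An operation lowers valuations by at most the Hofer norm of the curvature of its fibration.

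Let $H$ be admissible of weight $d$. By Lemma \ref{degree}, a class in $HF^0(\phi^d;\Lambda)$ has a unique representing cocycle for each small perturbation of $\psi_H$. Let $\nu_H$ be the limit of its valuation as the perturbation tends to zero. The curvature bound shows that the limit exists, and that
\[
|\nu_H-\nu_{H'}|\le\|H-H'\|_{C^0},\qquad \nu_{H+H'}(yz)\ge\nu_H(y)+\nu_{H'}(z),
\]
where in the first inequality the weights agree. Let $\nu_c$ be the limit of $\nu_H$ as $H$ tends to $d\max(c_i-\rho_i)$.

The \emph{action} $\mathcal A(x)\in\R/\Z$ of a fixed point is the area of a disk in $\sX$ capping its orbit, plus the integral of the Hamiltonian. Modulo $\Z$, the energy of a section is the action of its output minus the actions of its inputs. The elements $T^{\mathcal A(x)}x$ therefore span a complex over $\Bbbk(\!(T)\!)$, compatibly with all operations. Let $\mathbb V_d$ be its cohomology in degree zero.

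On $F_v$, the small capping disk normal to the stratum has area $\langle v,\rho\rangle$, so the action is $\alpha_v$. In particular $\nu_0$ takes integer values on $\mathbb V_d\setminus0$. We set
\[
R_d=\{y\in\mathbb V_d:\nu_0(y)\ge0\}.
\]
This is the lattice of \cite[\S4.4]{BH}. Indeed, the actions of the small capping disks tend to zero as the monodromy circle shrinks. So $\nu_0(y)\ge0$ says that $y$ has coefficients in $\Bbbk[\![T]\!]$ in the basis of orbits with these cappings.

\subsection{The Fukaya category}\label{sec:open}
For $n=2$ we use the Fukaya category of \cite[(8c)]{Sei2}. For $n\ge3$ we use the relative Fukaya category of \cite{PS}, over $\Lambda$ and with bounding cochains. It depends on a Liouville domain $W\subset X$ and a system of divisors $E_q\subset X\setminus W$.

We call these data \emph{adapted} to $L$ if the $E_q$ come from horizontal divisors regularized together with $D$, and $W$ contains the orbits $\mathbb T_x\cdot x$ for $x\in L$. As in \cite{BH}, this ensures that every $\psi_H$ preserves the $E_q$ and that every $\psi_HL$ lies in $W$. Since $H^1(L;\Bbbk)=H^2(L;\Bbbk)=0$, each $\psi_HL$ has a bounding cochain, unique up to gauge equivalence \cite{FOOO}.

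Whenever these divisors are present, Hamiltonian perturbations are taken to preserve them and to have normal maxima along them, as in \cite[Lemma 4.5]{Pom}. Fixed points on the $E_q$ then have degree at least two and do not enter our moduli spaces.

The twisted closed-open map $\CO\colon HF^0(\psi)\to HF^0(L,\psi L)$ is defined as in \cite[\S4.3]{JYZ}. Take a disk with an interior input and a boundary output. Over it, take the flat fibration with holonomy $\psi$ and the parallel boundary condition given by $L$. The $E_q$ sweep out divisors in the total space, so sections can be counted just as maps are in \cite{PS,She}. The almost complex structures range over the tame ones preserving every $E_q$. These form a contractible $\psi$-invariant space, and bounding cochains are carried along as the structure varies.

The usual one-parameter families of domains give three properties.
\begin{itemize}
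\item $\CO$ is compatible with Hamiltonian isotopies.
\item $\CO$ takes products to compositions, since two interior inputs can collide or move apart.
\item For any other object $\Gamma$, the map $\mathfrak m_2(\CO(y),\cdot)\colon CF^*(\Gamma,L)\to CF^*(\Gamma,\psi L)$ is homotopic to the count of strips with interior input $y$, since that input can move to the boundary.
\end{itemize}
The curvature bound on valuations applies to all of these maps and homotopies.

\begin{lemma}\label{constant}
Consider the operation defined by a flat fibration over a fixed punctured surface, with parallel boundary conditions and nondegenerate ends. Its matrix entries have nonnegative valuation. An entry between generators of matching degrees has valuation zero exactly when these generators are the limits of one horizontal section.
\end{lemma}

\begin{proof}
The energy is the squared $L^2$-norm of the vertical derivative, so it is positive except on horizontal sections. Along a horizontal section, the linearized equation is the same equation for the flat bundle of tangent spaces. By Stokes' theorem its decaying solutions have zero energy, so they vanish. A horizontal section of index zero is therefore regular.

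By Gromov compactness, a small perturbation achieving transversality elsewhere does not change the counts in energy at most zero. Insertions of bounding cochains contribute only in positive valuation.
\end{proof}

\section{The Floer ring}\label{sec:ring}

\subsection{Classes of weight one}

\begin{lemma}\label{planes}
The dimension of $HF^0(\phi;\Lambda)$ is $m$. Consequently, in any standard perturbation of a model of weight one, every generator of degree zero is a cocycle.
\end{lemma}

\begin{proof}
Take a model for $(1,0)$ in which all the $\alpha_{e_j}$ equal one number $\alpha$. Let $H$ be a standard perturbation, with $f$ extended from $X$ to $U$ near $F_{e_j}$ invariantly under $\xi$ and the $j$th circle. Write $x_1,\dots,x_m$ for the generators of degree zero. We construct $m$ independent cocycles in their span.

The region $Y=D\cup\{H\ge-2\delta\}$ is a symplectic filling of the mapping torus. Attach a cylindrical end to it. Choose a tame almost complex structure which is cylindrical on the end, makes the \emph{bad} components holomorphic, and is otherwise generic.

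Consider holomorphic planes $u$ asymptotic to the orbit of a fixed point $x$. They cover that orbit once, so they are somewhere injective and regular. The moduli space containing $u$ has dimension
\begin{equation}\label{eq:index}
\deg x-2\sum_j a_j\,(u\cdot D_j).
\end{equation}
Indeed, for the normal disk at $x$ this is the Morse index of $x$, and $c_1(\sX)=-\sum a_j[D_j]$. Measure area by $\Omega$ on $Y$ and by the pullback of $\Omega|_{\partial Y}$ on the end. The area of $u$ is positive and congruent to $2\delta+\mathcal A(x)$ modulo $\Z$. For good $i$ put
\[
s_i=\sum_{j=1}^m\ \sum_{\substack{u\text{ asymptotic to }x_j\\ (u\cdot D_l)_l=e_i}}\pm T^{\operatorname{area}(u)}x_j .
\]

\emph{Each $s_i$ is a cocycle.} Consider a limit \cite{BEHWZ} of planes with intersection vector $e_i$, asymptotic to an orbit of degree at most one. Every closed orbit has positive winding in the base, and the total winding is one. So the limit consists of one plane $u_0$, a chain of Floer cylinders, and spheres. The orbit of $u_0$ has degree at most one. By \eqref{eq:index} and positivity of intersections, $u_0$ misses the bad components and moves in a family of dimension at most one.

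A sphere meeting $u_0$ is thus contained in no bad component, and so has $c_1\le0$. The simple spheres with these properties are regular, and they sweep out a set of codimension at least four. The planes $u_0$ sweep out a set of dimension at most three, so generically the two sets are disjoint. Spheres attached to cylinders are excluded in the same way \cite{HS}.

The zero-dimensional moduli spaces are therefore finite in each bounded range of areas. The ends of the one-dimensional spaces consist of a plane counted by $s_i$ followed by a rigid Floer cylinder. By gluing, $\partial s_i=0$.

\emph{The $s_i$ are independent.} The least possible area of a plane is $\kappa=2\delta+\alpha<3\delta$. Planes of this area cannot break or bubble, so their count may be computed with any almost complex structure. We choose one for which the only such plane asymptotic to $x_j$ is the normal disk.

Place $x_j$ at the center of a Darboux ball $\mathbb B\subset\{\mu_l=r\text{ for }l\ne j\}$, chosen independently of $\delta$. Let $b$ be its coordinate, and take $f=\pi|b|^2$ there. The function $\sqrt{\rho_j}\,p/|p|$ is smooth across $D_j$, so the part of $\sX$ over $\mathbb B$ is a product with form $\omega_{\mathbb B}+d\rho_j\wedge d\vartheta$. Substitute
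\[
\rho_j=s+\epsilon\pi\beta(s)|b|^2,
\]
where $\beta$ is nondecreasing, vanishes near $0$, and equals $1$ for $s\ge\kappa/2$. Then $Y$ is given by $s\le\kappa$.

Let $z$ be a rotation-equivariant complex coordinate on the completed $(s,\vartheta)$-plane, cylindrical where $\beta=1$. Write $b=e^{\varphi}g$ with $d\varphi=\epsilon\beta\,d\log|z|$, and declare $(g,z)$ to be holomorphic coordinates. Then $\log|b|$ is plurisubharmonic. The area form is $\frac14dd^c|b|^2+ds\wedge d\vartheta$ on $Y$ and $\frac14dd^c|b|^2$ on the end, where $d^ch=-dh\circ J$.

Near its puncture, a plane asymptotic to $x_j$ is a graph $g(z)$ with $|z|^\epsilon g\to0$. Hence $|b|=O(|z|^{\epsilon-1})$. Unless $g\equiv0$, the subharmonic function $\log|b|$ on the plane has mass at least $2\pi(1-\epsilon)$ at the puncture. For a regular value $\varrho$ close to the radius of $\mathbb B$, Stokes' theorem then gives
\[
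\operatorname{area}(u)\ge\frac14\int_{|b|\le\varrho}dd^c|b|^2=\frac{\varrho^2}2\int_{|b|=\varrho}d^c\log|b|\ge\pi\varrho^2(1-\epsilon).
\]
This exceeds $\kappa$ when $\delta$ is small.

So $g\equiv0$, and $u$ is the normal disk. It has intersection vector $e_j$ and index zero. It is regular, because an entire function vanishing at infinity is zero. We conclude that $s_i=\pm T^\kappa(x_i+O(T))$.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Theorem \ref{ring}]
Fix $d\ge1$. Choose $c$ so small that $d\max|c_i|<1/10$, and so that the numbers $\langle c,v\rangle$ are distinct for the good vectors of weight $d$. Take $\delta\ll\lambda$, both much smaller than the gaps between these numbers. Let $H_i$ be a model for $(1,c+\lambda e_i)$.

Let $v$ be good of weight $d$, with support $I$. Choose $x\in X$ at which the numbers $\rho_i-c_i$, $i\in I$, are equal and $\mu_j=r$ for $j\notin I$. By Lemma \ref{model}(3), $x$ is interior to the domain $F_{e_i}$ of $H_i$ for every $i\in I$. Take standard perturbations of these $H_i$ with their minima at $x$. By Lemma \ref{planes}, $x$ is a cocycle for each of them. Multiplied by $T^{\alpha_{e_i}}$, it gives a class $y_i\in R_1$.

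Form the composite with $v_i$ factors of the $i$th kind. It has $x$ as a nondegenerate fixed point of degree zero. A further small change of one factor, away from $x$, makes the composite nondegenerate. By Lemma \ref{constant}, the $d$-fold product of the generators $x$ is $\pm x$ plus terms of positive valuation. Hence $y_v=\prod y_i^{v_i}$, with the factors in some fixed order, satisfies
\[
\nu_c(y_v)=\langle c,v\rangle+O(d\lambda).
\]

These $N_d$ numbers are distinct modulo $\Z$. So for $h_v\in\Bbbk(\!(T)\!)$,
\[
\nu_c\Big(\sum h_vy_v\Big)=\min_v\big(\operatorname{val}h_v+\nu_c(y_v)\big).
\]
The $y_v$ are thus independent. They form a basis of $\mathbb V_d$, since a standard perturbation has only $N_d$ generators of degree zero. Moreover $R_d=\{\nu_c>-1/2\}$, because $\nu_0$ is integer valued and close to $\nu_c$. The formula now shows that the $y_v$ are a basis of $R_d$ over $\Bbbk[\![T]\!]$. In particular $R_1$ generates $R_\phi$.

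It remains to show that elements of $R_1$ commute. Pull back the flat fibration over $\CC^*$ with holonomy $\phi$ along the maps $z\mapsto z^2-e^{2\pi is}$, $0\le s\le1$. This is a loop of fibrations over pairs of pants. It exchanges the two inputs and does not rotate the output. The zeros are simple, so each input end is canonically identified with the mapping torus. The loop therefore gives a homotopy between the two orders of multiplication.
\end{proof}

\section{Tropical sections and the Koszul complex}\label{sec:sections}

\subsection{The closed-open map}

\begin{proof}[Proof of Proposition \ref{co}]
Each $L_i$ is a tropical section, so we may take $i=0$ and $j=d$. Let $H$ be a model for $(d,0)$. By \eqref{eq:meet}, $L\cap\psi_HL$ is the union of the $N_d$ domains $L\cap F_v$ with $v$ good.

Near such a domain, $\psi_HL$ is the graph of the differential of a function on $L$. That function is constant on the domain and increases outside it. The local Floer cohomology is therefore its Morse cohomology $H^*(L\cap F_v;\Bbbk)=\Bbbk$ \cite{Flo,Poz}. The energy filtration gives
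\[
\dim HF^*(L,L_d)\le N_d.
\]

Now choose a standard perturbation $\psi'$ with every $x_v$ on $L$ and with $\psi'L$ transverse to $L$. Each $x_v$ is also an intersection point of degree zero. By Lemma \ref{constant}, $\CO(x_v)$ is $\pm x_v$ plus terms of positive valuation. So $\CO$ is injective on cochains of degree zero. By Lemma \ref{degree} it is then injective on cohomology. Its source has dimension $N_d$ by Theorem \ref{ring}, so it is an isomorphism.
\end{proof}

\subsection{Vanishing of the Koszul complex}
We will represent the Koszul complex by a cube of Lagrangians. Near each point, all the edges of the cube in some direction are identities.

\begin{proof}[Proof of Proposition \ref{koszul}]
Fix small numbers $0<\delta\ll\lambda$. For $1\le i\le m$ let $H_i$ be a model for $(1,\lambda e_i)$, and put $\psi_i=\psi_{H_i}$. Let $O_i$ be the interior of its fixed domain $F_{e_i}$, and let $\alpha_i$ be the action there. Then $O_i\supset\{\mu_i=0\}$, so the $O_i$ cover $\mu^{-1}(\Delta^g)$.

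Choose $\theta_i\in T^{-\alpha_i}\mathbb V_1$ with $\nu_{H_i}(\theta_i)=0$. By Lemma \ref{planes}, the minimum in $O_i$ of a small standard perturbation is such a class. The action $\alpha_i$ is close to $\lambda$, whereas the other fixed domains of $\psi_i$ have action close to $0$. So the coefficients of $\theta_i$ at the other minima have valuations close to $-\lambda$ modulo $\Z$. This gives:
\begin{itemize}
\item[$(*)$] In every sufficiently small standard perturbation of $\psi_i$, wherever its minimum $x\in O_i$ is placed, the coefficient of $x$ in $\theta_i$ has valuation zero. The other coefficients have positive valuation.
\end{itemize}

For $\sigma\subset\{1,\dots,m\}$ put $L_\sigma=(\prod_{i\in\sigma}\psi_i)(L_j)$. The $\psi_i$ commute, so $L_{\sigma\cup i}=\psi_iL_\sigma$ for $i\notin\sigma$. Interpolating the Hamiltonians linearly identifies \eqref{eq:koszul} with the cube whose vertices are the $L_\sigma$ and whose edges are $\pm\CO(\theta_i)$.

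Use small Floer data for these Lagrangians. By Lemma \ref{degree}, $CF^{<0}(L_\sigma,L_{\sigma'})=0$ for $\sigma\subsetneq\sigma'$. So the faces of the cube anticommute on cochains, and all higher products of edges vanish. The cube is therefore a twisted complex $K$, which represents the convolution.

It suffices to prove that $\Hom^*(L_l,K)=0$ for all $l$, since then $\Hom^*(K,K)=0$. Let $\Gamma$ be a Hamiltonian perturbation of $L_l$ transverse to every $L_\sigma$. The complex $C=\hom(\Gamma,K)$ has a basis of pairs $(x,\sigma)$ with $x\in\Gamma\cap L_\sigma$.

Keep all the Lagrangians fixed, and let the Hamiltonian terms in the Floer and perturbation data tend to zero. We write $o(1)$ for quantities that tend to zero with them. We take these terms to be supported near $\bigcup L_\sigma$, and we use no Hamiltonian for the transverse pairs $(\Gamma,L_\sigma)$. The entry of the differential from $(x,\sigma)$ to $(x',\sigma')$ has three properties.

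\smallskip
(a) \emph{It has valuation at least $-o(1)$, and it vanishes unless $\sigma\subset\sigma'$.} This follows from the curvature bound, the equality $\nu_{H_i}(\theta_i)=0$, and the shape of $K$.

\smallskip
(b) \emph{If $x\ne x'$, its valuation is at least a fixed number $\hbar>0$.} The set $\Gamma\cap\bigcup L_\sigma$ is finite. A polygon contributing to the entry has a side on $\Gamma$ running from $x$ to $x'$. That side passes through a point at a definite distance from all the other boundary conditions and from the supports of the Hamiltonian terms. The monotonicity lemma at this point bounds the energy from below.

\smallskip
(c) \emph{If $x=x'\in O_i$, $i\notin\sigma$ and $\sigma'=\sigma\cup i$, its valuation is $o(1)$.} The entry is the coefficient of $x$ in $\mathfrak m_2(\CO(\theta_i),x)$. Take a standard perturbation $\psi_i'$ of size $o(1)$ with its minimum at $x$. Up to a homotopy of valuation at least $-o(1)$, the map $\mathfrak m_2(\CO(\theta_i),\cdot)$ is the composite
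\[
CF^*(\Gamma,L_\sigma)\to CF^*(\Gamma,\psi_i'L_\sigma)\to CF^*(\Gamma,L_{\sigma\cup i}).
\]
The first arrow counts strips with interior input $\theta_i$, and the second is continuation. By $(*)$ and Lemma \ref{constant}, the first arrow sends $x$ to a multiple of $x$ of valuation zero, plus terms of positive valuation.

The argument for (b) applies to these three complexes and to the continuation maps in both directions. So modulo terms of valuation at least $\hbar/2$, the differentials vanish, homotopic maps agree, and the continuation maps are diagonal and mutually inverse. Their diagonal entries thus have valuation $o(1)$. This proves (c).

\smallskip
For each $x$ choose $i(x)$ with $x\in O_{i(x)}$. Since $\psi_{i(x)}$ is the identity near $x$, the basis of $C$ falls into pairs
\[
(x,\sigma),\quad(x,\sigma\cup i(x)),\qquad i(x)\notin\sigma.
\]
Consider the square submatrix of the differential from the first members to the second members. By (a), its block for each fixed $x$ is triangular. By (c), the product of its diagonal entries has valuation $o(1)$. Every other nonzero term of its determinant contains an entry with $x\neq x'$, and so has valuation at least $\hbar-o(1)$.

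The determinant is therefore nonzero. So the differential has rank at least $\frac12\dim C$, and $C$ is acyclic.
\end{proof}

\part{Toric degenerations}

\section{The positive real locus}\label{sec:toric}

Let $p\colon\mathcal X\to\mathbb D$ be as in Theorem \ref{main}. Its central fiber $X_0$ is a union of normal toric varieties. As in \cite[\S7.2]{BH}, the family and its polarization are real, and the conjugation $\iota$ is the standard one on each component.

Outside the log singular locus $Z\subset X_0$, which contains no toric stratum, $\mathcal X$ has \emph{toric charts}. These are local isomorphisms with affine toric varieties under which $X_0$ is the toric boundary and $p$ is a monomial. At a general point of a double divisor, $\mathcal X$ has an equation $uu'=fp^k$, where $u$ and $u'$ restrict to toric monomials on the two components. The restrictions of the functions $f$ are the \emph{slab functions}, and $Z$ is their zero locus.

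The two hypotheses of Theorem \ref{main} are used only through the following statements.
\begin{itemize}
\item[(T1)] Near a point of $Z$, the space $\mathcal X$ is an open subset of an affine toric variety. On it $p$ is a monomial, the toric boundary is $\dv(pw)$ for another monomial $w$, and $Z\subset\{w=0\}$.
\item[(T2)] The gluing maps of $X_0$ preserve the nonnegative parts of the toric strata, and the slab functions are positive on these parts.
\end{itemize}
Statement (T1) describes the local models of \cite[Construction 2.1]{GS2}, of which strongly semi-simple singularities \cite[Definition 2.10]{Arg} are a special case.

For (T2), represent the gluing data by a cocycle with positive values. By \cite[Theorems 5.2 and 5.4]{GS1}, the slab functions are the normalized ones determined by this cocycle. Their Newton polytopes are elementary simplices, so each of their monomials is the constant term in some affine chart. There its coefficient is $1$. A change of chart multiplies coefficients by products of values of the cocycle \cite[\S1.2]{GS3}. So in every chart a slab function has positive coefficients and constant term $1$.

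Let $P_0\subset X_0$ be the union of the nonnegative parts of the components. By (T2), it is disjoint from $Z$.

\begin{lemma}\label{positive}
Near $X_0$ there is a closed set $P\subset\mathcal X$ with $P\cap X_0=P_0$, which is covered by real toric charts in which it is the nonnegative part.
\end{lemma}

\begin{proof}
Take a toric chart at $x\in P_0$, given by real coordinates along the stratum and monomials $y^q$, $q\in Q$, with $y^{q_0}=p$. We have $\overline{\iota^*y^q}=h_qy^q$ for units $h_q$ depending multiplicatively on $q$. Multiplying $y^q$ by $\sqrt{h_q}$ makes the chart real.

On a component through $x$, the nonzero $y^q$ are real units times toric monomials. The signs of these units define a character $Q^{\mathrm{gp}}/\Z q_0\to\{\pm1\}$. By (T2), adjacent components define the same character. After twisting the chart by it, $P_0$ is the nonnegative part of the boundary.

The set on which all the $y^q$ are positive is the local component of the real locus in $\{p>0\}$ that is adjacent to the open cells of $P_0$. This description does not depend on the chart, so the nonnegative parts glue.
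\end{proof}

\begin{lemma}\label{semistable}
After a base change, $\mathcal X$ has a real semistable model $\sX$ as in \S\ref{sec:models}, in which conjugate components are equal or disjoint. Let $\mathscr P$ be the closure of the lift of $P\setminus X_0$ over the positive real axis. Then $\mathscr P$ is locally a closed orthant in the real locus. It meets only good components, and $\mathscr P\cap D_I$ is contractible for every nonempty good stratum $D_I$.
\end{lemma}

\begin{proof}
Apply canonical resolution to $\mathcal X$, and then to the ideal $(p)$ \cite{BM}. This is projective, and it commutes with conjugation and with local isomorphisms. In particular it is real, and it is toric in every toric chart.

Subdivide the resulting dual complex barycentrically twice, by blowing up strata. Its quotient by $\iota$ is then a simplicial complex into which every simplex embeds. Apply the subdivision theorem of \cite{KKMS} to the quotient and pull back. This gives a base change and a real projective semistable model in which distinct conjugate components are disjoint. Over the complement of $Z$, it is the toroidal modification given by a triangulation of the dual complex of $X_0$.

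We next identify the good strata. Choose a meromorphic form $\Theta$ on $\mathcal X$, without zeros or poles off $X_0$, with at most simple poles and with at least one pole. Its residue on a polar component is a nonzero logarithmic form on a toric variety. That residue has a pole on every toric divisor, so the adjacent components are polar too. Hence $\dv\Theta=-X_0$.

In a toric chart, $\Theta$ is therefore a unit times the invariant logarithmic form. So every component of $D$ that does not lie over $Z$ is good. In a chart as in (T1), $\Theta$ is a unit times $w$ times the invariant form. The invariant form has at most simple poles on any modification, so $\Theta$ has no pole along any divisor lying over $Z$. On the other hand, $\Theta$ has a pole along the blowup of any good stratum. The good strata are thus exactly those that do not lie over $Z$. They correspond to the simplices of the triangulation, so the good $D_I$ are connected and $\Delta^g\cong B$.

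By Lemma \ref{positive}, $\mathscr P$ is locally the nonnegative part of a smooth toric variety, which is an orthant. Away from $Z$, an open good stratum is a bundle of algebraic tori over a torus orbit of $X_0$. Its intersection with $\mathscr P$ is a bundle with fiber $\R_{>0}^k$ over the positive part of that orbit, so it is contractible. This intersection is the interior of the manifold with corners $\mathscr P\cap D_I$.
\end{proof}

\section{The mirror embedding for toric degenerations}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Take the model of Lemma \ref{semistable}. Embed it over $\R$ in $\mathbb P^N\times\mathbb D$ by a line bundle extending a power of the polarization.

\emph{The divisors.} Let $E_0$ be cut out by a generic positive definite real quadric, so that it has no real points. Removing a small tube around $E_0$ leaves a Liouville domain in each nearby fiber, and this domain contains a fixed neighborhood of the real locus. Let $E_1,\dots,E_{n+1}$ be generic real perturbations of $E_0$ well inside the tube. They form a system of divisors in the sense of \cite[Definition 1.1]{PS}.

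Apply Lemma \ref{reg} to $D\cup E_1\cup\dots\cup E_{n+1}$ and $\iota$. Let $W$ be the image of the Liouville domain under the Moser isotopy. As background almost complex structure, take the transported one near $W$ and one invariant under the circle actions near the $E_q$. The isotopy is $C^0$-small, so $W$ avoids the $E_q$ and still contains a neighborhood of the real locus. For small $r$ it contains the torus orbits through real points.

\emph{The section.} Since $\iota^*\Omega=-\Omega$, the manifold $\mathscr P\setminus D$ is Lagrangian. It lies in $\{\vartheta=0\}$, so it is tangent to $\xi$. It therefore descends to a closed Lagrangian $L\subset X$, which is the positive real locus.

We check Definition \ref{trop}. The involution reverses the circle actions and fixes $\mathscr P$, so no nonzero tangent vector to a torus orbit is tangent to $L$. Near a point of $\mathscr P\cap D$, linearize the compact group generated by $\iota$ and the circles fixing that point. In these coordinates $\mathscr P$ is a single orthant, which meets each torus orbit at most once. Finitely many such charts cover $\mathscr P\cap D$, so condition (1) holds for small $r$.

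By \eqref{eq:collar}, the fibers of $\mu|_L$ are homeomorphic to the faces $\mathscr P\cap D_I$. Lemma \ref{semistable} then gives condition (2). By the Vietoris--Begle theorem, $L$ has the cohomology of $\Delta^g\cong B$, so it is a $\Bbbk$-homology sphere. Theorems \ref{ring} and \ref{embed} now prove the theorem for this model.

\emph{Other models.} Suppose that $R_\phi$ is defined using a different semistable model. Theorem \ref{ring} still applies to it. Over $\Lambda$, and after rescaling the polarizations to agree, the two rings have a common Veronese subring, formed from a common power of the monodromy. The two gradings of that power agree, since each is characterized by $HF^{<0}=0\neq HF^0$. The two schemes $\Proj(R_\phi\otimes\Lambda)$ are therefore isomorphic. The proof of Theorem \ref{embed} embeds the perfect complexes on this scheme, so the conclusion holds for either model.
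\end{proof}

\begin{thebibliography}{BEHWZ}

\bibitem[Abo]{Abo} M. Abouzaid, \emph{Morse homology, tropical geometry, and homological mirror symmetry for toric varieties}, Selecta Math. 15 (2009).

\bibitem[AGV]{AGV} M. Abouzaid, Y. Groman and U. Varolgunes, \emph{Fukaya category with supports}, arXiv:2609.35565.

\bibitem[Arg]{Arg} H. Arg\"uz, \emph{Real loci in (log-) Calabi--Yau manifolds via Kato--Nakayama spaces of toric degenerations}, Eur. J. Math. 7 (2021); arXiv:1610.07195.

\bibitem[BH]{BH} S. Bai and S. Haney, \emph{On intrinsic homological mirror symmetry for toric degenerations}, arXiv:2609.21720.

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem[BEHWZ]{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

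\bibitem[BLM]{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).

\bibitem[Cle]{Cle} C. H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. 44 (1977).

\bibitem[Flo]{Flo} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. 30 (1989).

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

\bibitem[GP]{GP} S. Ganatra and D. Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020).

\bibitem[Gro]{Gro} Y. Groman, \emph{Closed-string reconstruction of SYZ mirrors}, arXiv:2612.51089.

\bibitem[GS1]{GS1} M. Gross and B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006).

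\bibitem[GS2]{GS2} M. Gross and B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010).

\bibitem[GS3]{GS3} M. Gross and B. Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. 174 (2011).

\bibitem[GS4]{GS4} M. Gross and B. Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem[HS]{HS} H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, in The Floer Memorial Volume, Birkh\"auser, 1995.

\bibitem[JYZ]{JYZ} M. Jeffs, Y. Yao and Z. Zhao, \emph{Fixed point Floer cohomology and closed-string mirror symmetry for nodal curves}, arXiv:2307.08180.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM (Z\"urich, 1994).

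\bibitem[Kru]{Kru} R. Krutowski, \emph{On commutativity of the pair-of-pants product in Floer theory}, arXiv:2612.02002.

\bibitem[McL]{McL} M. McLean, \emph{Floer cohomology, multiplicity and the log canonical threshold}, Geom. Topol. 23 (2019).

\bibitem[MTZ]{MTZ} M. Farajzadeh Tehrani, M. McLean and A. Zinger, \emph{Normal crossings singularities for symplectic topology}, Adv. Math. 339 (2018).

\bibitem[Orl1]{Orl1} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).

\bibitem[Orl2]{Orl2} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[PS]{PS} T. Perutz and N. Sheridan, \emph{Constructing the relative Fukaya category}, arXiv:2203.15482.

\bibitem[Pol]{Pol} A. Polishchuk, \emph{Extensions of homogeneous coordinate rings to $A_\infty$-algebras}, Homology Homotopy Appl. 5 (2003).

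\bibitem[Pom]{Pom} D. Pomerleano, \emph{Intrinsic mirror symmetry and categorical crepant resolutions}, arXiv:2103.01200.

\bibitem[Poz]{Poz} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in Northern California Symplectic Geometry Seminar, AMS, 1999.

\bibitem[Sei1]{Sei1} P. Seidel, \emph{Floer homology and the symplectic isotopy problem}, D.Phil. thesis, Oxford, 1997.

\bibitem[Sei2]{Sei2} P. Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem[She]{She} N. Sheridan, \emph{Constructing the big relative Fukaya category, and its open--closed maps}, arXiv:2511.01656.

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Var]{Var} U. Varolgunes, \emph{Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. 25 (2021).

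\end{thebibliography}

\end{document}
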